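\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tthm}{Taubes' Theorem}
\newtheorem*{gthm}{Symplectic Sum Theorem}
\newtheorem*{mthm}{Torus Surgery Theorem}

\def \CPb {\overline{\mathbf{CP}}{}^{2}}
\def \CP {\mathbf{CP}^{2}}
\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \d {\delta}
\def \lam {\lambda}
\def \Lam {\Lambda}
\def \om {\omega}
\def \bd {\partial}
\def \x {\times}
\def \ssw {\mathrm{SW}}
\def \sw {\mathcal{SW}}

\begin{document}

\title[Rim tori in sums of ruled surfaces]{Rim tori in sums of ruled surfaces and simply connected 4-manifolds with $b^+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Write $P_m=\CP\#\,m\,\CPb$. Since Jongil Park's discovery of an exotic $P_7$ \cite{P}, many ways have been found to change the smooth structures of small rational surfaces. Stipsicz and Szab\'o treated $P_6$ \cite{SS}. Infinite families were built by Fintushel and Stern for $6\le m\le 8$ \cite{DN}, and by Park, Stipsicz, and Szab\'o for $m=5$ \cite{PSS}. Fintushel and Stern then traced such families to a single operation \cite{FS}. Their theorem says that for each $5\le m\le 8$ there is a manifold $R_m$, homeomorphic to $P_m$ and with vanishing Seiberg-Witten invariant, which contains a nullhomologous torus $\Lam_m$ whose $1/n$-surgeries, $n\ge1$, are homeomorphic to $P_m$ and pairwise nondiffeomorphic.

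This paper gives a short proof of that theorem (Theorem~\ref{main} below) which handles the four values of $m$ at once. We glue two blown-up elliptic ruled surfaces along a surface $F$ of genus two. In the neck $S^1\x F\x[-1,1]$ we perform $S^1$ times $n$-framed Dehn surgery on a loop in $F$, and call the result $X_n$. For $n=0$ the surgery compresses $F$ to a torus, and this forces $\sw_{X_0}=0$. For $n=1$ it merely changes the gluing by a Dehn twist, so $X_1$ is symplectic and $\sw_{X_1}\neq0$. The invariant is an affine function of $n$, so
\[ \sw_{X_n}=n\,\sw_{X_1}, \]
and we may take $R_m=X_0$. The pieces being glued have abelian fundamental groups, and no basic classes have to be enumerated.

The last section, which is not needed for the theorem, shows that the $X_n$, $n\ge1$, are minimal and have just one pair of basic classes. We do not claim that our manifolds are those of \cite{FS}. As in that paper, we leave open whether $R_m$ is diffeomorphic to $P_m$.

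\section{A short history of infinite families with $b^+=1$}

The proof in \cite{FS} combines knot surgery in a double node neighborhood with blowups and a rational blowdown. The invariant of the $0$-surgery is found by a skein calculation, and for $m=6,7$ the vanishing of $\sw_{R_m}$ comes from a finite search through possible basic classes.

A second line of work begins with symplectic sums along genus two surfaces \cite{A}, and kills the fundamental group of a model manifold by several Luttinger surgeries \cite{ABP,BK,FPS,AP}. The last of these is then varied, using the formula of Morgan, Mrowka, and Szab\'o \cite{MMS}. For $m=5$, for instance, Akhmedov, Baykur, and Park sum two copies of $T^4\#2\CPb$ and perform four surgeries \cite{ABP}. With the additional machinery of pinwheels, Fintushel and Stern later located suitable nullhomologous tori in the standard $P_m$ for $2\le m\le7$ \cite{Pin}.

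Closest to this paper are the constructions which use only ruled summands. Akhmedov, Baykur, and Park sum two copies of $(T^2\x S^2)\#4\CPb$ to obtain an exotic $P_9$, and observe that Luttinger surgery on a rim torus changes the gluing map \cite[\S3.1]{ABP}. Baykur and Korkmaz obtain symplectic examples for $m=7,8,9$ as twisted fiber sums of genus two Lefschetz fibrations \cite{BKo}; see also \cite{AM}. Recently Baykur, Stipsicz, and Szab\'o obtained an infinite family for $m=7$, with free involutions, by surgery on one rim torus in a sum of two copies of $(T^2\x S^2)\#3\CPb$ whose fundamental group is $\Z$ \cite{BSS}. Our surgery is the same as theirs. In their argument the gluing and a dual sphere come from an explicit monodromy factorization, and the basic classes of the sum are determined from an explicit basis of surfaces.

We add three things to this scheme. A ruled summand with only two blowups brings $m=5,6$ within its reach; it uses Akhmedov and Park's device of blowing up one intersection point of two tori and smoothing the other \cite{AP}. A lemma of linear algebra supplies the gluing in every case. Finally, comparing the framings $0$ and $1$ makes it unnecessary to know the invariant of the sum itself.

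\section{Seiberg-Witten invariants, symplectic sums, and torus surgery}

\subsection{Seiberg-Witten invariants}
In this subsection $X$ is a closed, oriented, simply connected $4$-manifold with $b^+=1$ and $b^-=m\le8$. We identify $H_2(X)$ with $H^2(X)$. The classes of positive square in $H_2(X;\R)$ form two opposite convex cones. We shall use the \emph{light cone lemma}: if $u$ lies in one of these cones and $v\ne0$ lies in its closure, then $u\cdot v>0$.

The Seiberg-Witten moduli space of a characteristic class $k$ has formal dimension $\frac14(k^2-(9-m))$. When this is nonnegative we have $k^2>0$, so no metric admits a reducible solution. Small generic perturbations therefore define an integer $\ssw_X(k)$ which is independent of the metric \cite{Sz}. We call $k$ \emph{basic} if $\ssw_X(k)\neq0$; in that case $k^2\ge 9-m$, and $-k$ is basic as well. We write $\sw_X=\sum\ssw_X(k)\,t_k\in\Z H_2(X)$. Up to sign, this is preserved by orientation-preserving diffeomorphisms. It vanishes for $P_m$, which has a metric of positive scalar curvature.

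The next lemma is a case of the adjunction inequality of Kronheimer and Mrowka \cite{KM}. We include the standard proof to make clear that no question of chambers arises.

\begin{lem}\label{torus}
If $X$ contains a homologically nontrivial embedded torus $T$ of self-intersection $0$, then $\sw_X=0$.
\end{lem}

\begin{proof}
Suppose that $k$ is basic. Then $k\cdot T\ne0$ by the light cone lemma. Give $X$ metrics which contain a flat neck $T\x S^1\x[0,L]$ of volume $L$, with $T$ of area $1$, and which are independent of $L$ elsewhere. For each of these, the unperturbed equations have a solution $(A,\psi)$. The Weitzenb\"ock formula bounds $\|F_A^+\|^2$ by a constant times the integral of the square of the scalar curvature, and this does not depend on $L$. Since $\|F_A^+\|^2-\|F_A^-\|^2=4\pi^2k^2>0$, the norm $\|F_A\|$ is bounded as well. But the Cauchy-Schwarz inequality on each parallel copy of $T$ gives $\|F_A\|^2\ge4\pi^2(k\cdot T)^2L$, a contradiction for large $L$.
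\end{proof}

If $X$ has a symplectic form $\om$, then for classes with $k\cdot\om<0$ the small perturbation chamber is the one used by Taubes. His results thus take the following form. Part (b) is used only in Section~\ref{min}.

\begin{tthm}[\cite{T1,T2}]
Let $\om$ be a symplectic form on $X$ with canonical class $K$.
\begin{itemize}
\item[(a)] If $K\cdot\om>0$, then $\ssw_X(K)=-\ssw_X(-K)=\pm1$.
\item[(b)] If $k\neq-K$ is basic and $k\cdot\om<0$, then for each $\om$-compatible almost complex structure $J$, the class $\frac12(K+k)$ is a nonempty sum of classes of simple $J$-holomorphic curves.
\end{itemize}
\end{tthm}

\subsection{Symplectic sums}
Let $F\subset Y$ and $F'\subset Y'$ be closed connected symplectic surfaces of self-intersection $0$ in closed symplectic $4$-manifolds. Frame them, and let $N$ and $N'$ be the complements of open tubular neighborhoods. For an orientation-preserving diffeomorphism $\phi:F\to F'$, set
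\[ Y\#_\phi Y'=N\cup (S^1\x F\x[-1,1])\cup N', \]
where $\bd N'=S^1\x F'$ is attached using $\phi$ and a reflection of $S^1$. Its Euler characteristic is $e(Y)+e(Y')-2e(F)$, and its signature is $\sigma(Y)+\sigma(Y')$.

\begin{gthm}[\cite{G}]
For every $\phi$, the manifold $Y\#_\phi Y'$ has a symplectic form for which a parallel copy of $F$ is symplectic.
\end{gthm}

\subsection{Torus surgery}\label{surg}
Let $R$ be simply connected with $b^+=1$ and $b^-\le8$. Let $\Lam\subset R$ be a nullhomologous torus with exterior $M$ and meridian $\mu$. Then $H_1(M)=\Z\mu$, so each loop on $\Lam$ has a unique pushoff which is nullhomologous in $M$. This is the \emph{nullhomologous framing}. Let $\lam\subset\bd M$ be such a pushoff of a nonseparating simple loop. The \emph{$1/n$-surgery} $X_n$ is obtained by filling $M$ with $T^2\x D^2$ so that $\mu+n\lam$ bounds the disk. In particular $X_0=R$.

Suppose that every $X_n$ is simply connected. The core torus of $X_n$ is nullhomologous, because its meridian has infinite order in $H_1(M)$. Hence $H_2(M)\to H_2(X_n)$ is onto, and its kernel is the radical of the intersection form of $M$. This identifies all the lattices $H_2(X_n)$. The small perturbation chamber for a class $k$ is determined by the sign of its pairing with a fixed class of positive square, so these chambers correspond for all $n$.

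\begin{mthm}[\cite{MMS}; see also \cite{FPS}]
With these identifications and compatible homology orientations,
\[ \ssw_{X_n}(k)=\ssw_R(k)+n\,c(k), \]
where $c(k)$ does not depend on $n$.
\end{mthm}

Here $c(k)$ is a sum of Seiberg-Witten invariants of the filling in which $\lam$ bounds. We shall never need to calculate it.

\section{Genus two surfaces in elliptic ruled surfaces}\label{blocks}

Let $C$ be an elliptic curve and let $Z=\mathrm{Sym}^2C$ be the surface of unordered pairs of points of $C$. The map $\{z,w\}\mapsto z+w$ makes $Z$ a $\mathbf{CP}^1$-bundle over $C$. Thus $Z$ is K\"ahler, $e(Z)=\sigma(Z)=0$, and $\pi_1(Z)=\pi_1(C)=\Z^2$. For $p,s\in C$ with $s\ne0$, consider the curves
\[ A_p=\{\,\{p,z\}: z\in C\,\},\qquad B_s=\{\,\{z,z+s\}:z\in C\,\}. \]
Each $A_p$ is a section of the bundle. The map $C\x C\to Z$ is an unbranched double cover away from the diagonal, and the preimage of $B_s$ is the union of the graphs of $z\mapsto z\pm s$. So $B_s$ is a smooth elliptic curve, isomorphic to $C$ if $2s\neq0$ and to $C/\langle s\rangle$ if $2s=0$. In $C\x C$ one also sees that the intersections
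\[ A_0\cap A_p=\{\,\{0,p\}\,\}\quad(p\ne0),\qquad A_0\cap B_s=\{\,\{0,s\},\{0,-s\}\,\} \]
are transverse. The $A_p$ are all homologous, so $A_p^2=1$. For generic $s'$, the curve $B_{s'}$ is disjoint from $B_s$ and homologous to $B_s$ or $2B_s$, so $B_s^2=0$.

\begin{lem}\label{block}
For $j=2,3,4$ there is a $j$-fold blowup $Y_j$ of $Z$ which contains a symplectic surface $F_j$ of genus two and self-intersection $0$, such that $\pi_1(F_j)\to\pi_1(Y_j)=\Z^2$ is onto and some exceptional sphere meets $F_j$ transversely in one point.
\end{lem}

\begin{proof}
We start from a pair of elliptic curves meeting transversely in one point.
\begin{itemize}
\item For $j=4$, take $A_0\cup A_p$ with $p\ne0$. It has square $4$.
\item For $j=3$, take $A_0\cup B_s$ with $s$ of order two. It has square $3$.
\item For $j=2$, take $A_0\cup B_s$ with $2s\neq0$, which has square $5$, and blow up one of its two double points. The proper transform has square $1$.
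\end{itemize}
Now blow up, respectively, $4$, $3$, or $1$ general points of $A_0$. This reduces the square to $0$, and each new exceptional sphere meets the proper transform once. Smoothing the remaining double point symplectically gives $F_j$. It contains the proper transform of the section $A_0$ minus a disk, so $\pi_1(F_j)\to\pi_1(Y_j)$ is onto.
\end{proof}

To choose a gluing we need nothing more about these surfaces than this surjectivity.

\begin{lem}\label{basis}
Let $F$ be a closed oriented surface of genus two, and let $\rho:H_1(F)\to\Z^2$ be onto. There is a symplectic basis $\g,\d,\a,\b$ of $H_1(F)$, with $\g\cdot\d=\a\cdot\b=1$, such that
\[ \rho(\d)=0,\qquad \{\rho(\g),\rho(\a)\}\ \text{is a basis of }\Z^2,\qquad \rho(\b)\in\Z\,\rho(\g). \]
\end{lem}

\begin{proof}
Choose a primitive class $\d\in\ker\rho$ and a class $\g$ with $\g\cdot\d=1$. Since $H_1(F)=\Z\g\oplus\d^\perp$, the group $\Z^2/\rho(\d^\perp)$ is cyclic. By the elementary divisor theorem, $\Z^2$ has a basis $u,v$ with $v\in\rho(\d^\perp)$. Adding an element of $\d^\perp$ to $\g$, we can make the $v$-coordinate of $\rho(\g)$ equal to $1$, so that $\rho(\g)$ is primitive. The lattice $\langle\g,\d\rangle^\perp$ is unimodular of rank two, and $\rho$ maps it onto $\Z^2/\Z\rho(\g)\cong\Z$. Let $\b$ generate the kernel of this map, and choose $\a\in\langle\g,\d\rangle^\perp$ with $\a\cdot\b=1$.
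\end{proof}

\section{Infinite families homeomorphic to $\CP\#\,m\,\CPb$}\label{fam}

Fix $5\le m\le8$, and write $m=j+j'+1$ with $j,j'\in\{2,3,4\}$. Let $(Y,F)=(Y_j,F_j)$ and $(Y',F')=(Y_{j'},F_{j'})$, with exteriors $N$ and $N'$. The meridian of $F$ bounds a punctured exceptional sphere in $N$, so $\pi_1(N)=\pi_1(Y)=\Z^2$. Pushing off gives a surjection $\rho:H_1(F)\to\pi_1(N)$, and in the same way we get $\rho':H_1(F')\to\pi_1(N')$.

Apply Lemma~\ref{basis} to $\rho$ and $\rho'$. Every automorphism in $Sp(4,\Z)$ is induced by a diffeomorphism, so there is an orientation-preserving $\phi:F\to F'$ with
\[ \phi_*(\g)=\g',\qquad \phi_*(\d)=\d',\qquad \phi_*(\a)=\b',\qquad \phi_*(\b)=-\a'. \]
Represent $\g$ by a nonseparating simple loop, and let $M$ be the exterior in $Y\#_\phi Y'$ of the rim torus $S^1\x\g\x\{0\}$. The group $H_1(\bd M)$ has a basis consisting of the $S^1$-factor $\theta$, the pushoff $\mu$ of $\g$ in $F\x\{0\}$, and the meridian $\lam$ of $\g\x\{0\}$ in $F\x[-1,1]$.

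For $n\in\Z$, let $X_n$ be the filling of $M$ in which $\mu+n\lam$ bounds a disk. In other words,
\[ X_n=N\cup(S^1\x W_n)\cup N', \]
where $W_n$ is the result of $n$-framed Dehn surgery on $\g\x\{0\}\subset F\x[-1,1]$, measured against the surface framing. Let $R_m=X_0$, and let $\Lam_m\subset R_m$ be the core torus of the filling.

\begin{lem}\label{pi}
The group $\pi_1(M)$ is infinite cyclic and is generated by $\mu$. The loops $\theta$ and $\lam$ are trivial in it.
\end{lem}

\begin{proof}
Let $F^\circ$ be the complement in $F$ of an open annulus around $\g$. Up to homotopy, $M$ is the union of $N$ and $N'$ along $S^1\x F^\circ$. The loop $\theta$ is trivial on both sides. The image of $H_1(F^\circ)$ in $H_1(F)$ is spanned by $\g,\a,\b$, so $\pi_1(S^1\x F^\circ)$ maps onto both $\pi_1(N)$ and $\pi_1(N')$. By van Kampen's theorem, $\pi_1(M)$ is a quotient of $\pi_1(N)$ and hence is abelian.

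Put $x=\rho(\g)$ and $y=\rho(\a)$, write $\rho(\b)=rx$, and define $x',y',r'$ in the same way. Then $\pi_1(M)$ is the abelian group on $x,y,x',y'$ with one relation for each of $\g,\a,\b$:
\[ x=x',\qquad y=r'x',\qquad rx=-y'. \]
This group is infinite cyclic, generated by $x=\mu$. Finally, $\d\x[-1,1]$ has intersection number $\pm1$ with $\g\x\{0\}$, so $\pm\lam=\rho(\d)-\rho'(\d')=0$.
\end{proof}

\begin{prop}\label{homeo}
Each $X_n$ is homeomorphic to $P_m$. The torus $\Lam_m$ is nullhomologous, and $X_n$ is the $1/n$-surgery on it with respect to the nullhomologous framing.
\end{prop}

\begin{proof}
By Lemma~\ref{pi}, the loop $\mu+n\lam$ generates $\pi_1(M)$, so $X_n$ is simply connected. Torus surgery preserves the Euler characteristic and the signature, so
\[ e(X_n)=j+j'+4=m+3,\qquad \sigma(X_n)=-j-j'=1-m. \]
Thus $b^+=1$ and $b^-=m$. The intersection form is odd, since $8$ does not divide $1-m$. It is therefore the form of $P_m$, and Freedman's theorem \cite{Fr} gives the homeomorphism.

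The meridian $\mu$ of $\Lam_m$ has infinite order in $H_1(M)$, so every class in $H_2(R_m)$ has zero intersection with $\Lam_m$. Hence $[\Lam_m]=0$. The loops $\theta$ and $\lam$ are pushoffs of a basis of $H_1(\Lam_m)$ and are trivial in $M$, so they give the nullhomologous framing.
\end{proof}

\begin{prop}\label{zero}
$\sw_{R_m}=0$.
\end{prop}

\begin{proof}
The two boundary circles of $F^\circ\x\{0\}$ are parallel to $\mu$, so in $W_0$ they bound disjoint meridian disks of the surgery solid torus. Adding these disks produces a two-sided torus in $W_0$, and hence a torus $T$ of self-intersection $0$ in $\{pt\}\x W_0\subset R_m$. For $q$ in the interior of $F^\circ$, the annulus $S^1\x\{q\}\x[-1,1]$ meets $T$ transversely in one point. Its boundary circles bound disks in $N$ and $N'$. Thus $[T]\ne0$, and Lemma~\ref{torus} applies.
\end{proof}

\begin{prop}\label{one}
The manifold $X_1$ is a symplectic sum of $Y$ and $Y'$ along $F$ and $F'$. Its canonical class satisfies $K\cdot\om>0$ and $\ssw_{X_1}(K)=\pm1$.
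\end{prop}

\begin{proof}
Surgery on a loop in a surface, with framing differing by one from the surface framing, is the same as cutting along the surface and regluing by a Dehn twist $D$ about the loop \cite{L}. Hence $X_1=Y\#_{\phi\circ D}Y'$. By the Symplectic Sum Theorem, $X_1$ has a symplectic form $\om$ and contains a symplectic copy of $F$. We have $K^2=2e+3\sigma=9-m>0$ and $\om\cdot F>0$, and the adjunction formula gives $K\cdot F=2$. Since $F^2=0$, the light cone lemma places $K$ and $\om$ in the same cone. So $K\cdot\om>0$, and part (a) of Taubes' Theorem applies.
\end{proof}

\begin{thm}\label{main}
For each $5\le m\le8$, the manifold $R_m$ is homeomorphic to $P_m$ and has $\sw_{R_m}=0$. The manifolds $X_n$, $n\ge1$, obtained by $1/n$-surgery on the nullhomologous torus $\Lam_m\subset R_m$ are homeomorphic to $P_m$. They are pairwise nondiffeomorphic, and none is diffeomorphic to $P_m$ or to $R_m$.
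\end{thm}

\begin{proof}
By Propositions~\ref{homeo} and~\ref{zero}, only the last sentence remains to be proved. Since $\sw_{R_m}=0$, the Torus Surgery Theorem gives $\ssw_{X_n}(k)=n\,c(k)$. Setting $n=1$ identifies $c(k)$, and we obtain
\begin{equation}\label{prop}
\sw_{X_n}=n\,\sw_{X_1}.
\end{equation}
By Proposition~\ref{one}, the greatest common divisor of the coefficients of $\sw_{X_n}$ is exactly $n$. The signature is nonzero, so every diffeomorphism between these manifolds preserves orientation and hence preserves this number. The invariants of $P_m$ and $R_m$ vanish.
\end{proof}

\section{Basic classes and minimality}\label{min}

For $m=8$, the proof in \cite{FS} also yields the exact invariants of the $X_n$ and their minimality. Both can be recovered here, for all four values of $m$, from \eqref{prop} and general facts about symplectic manifolds. We use a theorem of Usher \cite[Theorem~1.1]{U}: a symplectic sum along surfaces of positive genus contains no symplectic sphere of square $-1$, provided that neither summand is an $S^2$-bundle and neither contains such a sphere in the complement of its surface.

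\begin{thm}
For $n\ge1$ we have $\sw_{X_n}=\pm n\,(t^{-1}-t)$, where $t=t_K$. Moreover $X_n$ is minimal, that is, it has no $\CPb$ connected summand.
\end{thm}

\begin{proof}
We first check Usher's hypotheses. Since $\sigma(Y_j)\ne0$, the manifold $Y_j$ is not an $S^2$-bundle. Let $f$ be the fiber class of $Y_j$, and let $E_i$ be the exceptional classes. A sphere in $Y_j$ has degree $0$ over $C$, so its class lies in the span of $f$ and the $E_i$. If it has square $-1$, its class is therefore $af\pm E_i$. The curve $B_s$ has degree $4$ over $C$ if $2s\ne0$ and degree $2$ otherwise, so $F_j\cdot f=5,3,2$ for $j=2,3,4$. Also $F_j\cdot E_i=1$, except for the first blowup when $j=2$, where it is $2$. Thus $0<F_j\cdot E_i<F_j\cdot f$, and so $F_j\cdot(af\pm E_i)\ne0$. It follows that $X_1$ contains no symplectic sphere of square $-1$.

Choose a generic $\om$-compatible $J$ on $X_1$. A simple $J$-holomorphic curve $\Sigma$ of genus $g$ satisfies the index and adjunction inequalities
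\[ K\cdot\Sigma\le g-1,\qquad \Sigma^2+K\cdot\Sigma\ge2g-2, \]
and the second is an equality only when $\Sigma$ is embedded \cite{MS}. So $\Sigma^2\ge0$ unless $\Sigma$ is an embedded sphere of square $-1$, which has been excluded. Every such $\Sigma$ thus lies in the closure of the cone containing $\om$.

Suppose that $X_1$ has a basic class $k\ne\pm K$. Changing its sign if necessary, we may assume that $-k$ lies in the cone containing $\om$. By part (b) of Taubes' Theorem, $v=\frac12(K+k)$ is a nonzero class in the closure of that cone. The light cone lemma then gives
\[ 9-m=K^2=(2v-k)^2=4v^2-4v\cdot k+k^2>k^2, \]
which is impossible for a basic class. So $\pm K$ are the only basic classes of $X_1$, and the formula for $\sw_{X_n}$ follows from Proposition~\ref{one} and \eqref{prop}.

Finally, suppose that $X_n$ has a $\CPb$ summand with exceptional class $E$. Reflection in $E$ is induced by a diffeomorphism, so $K+2(K\cdot E)E$ is basic. This class is not $K$, because $K\cdot E$ is odd. It is not $-K$ either, because $K^2>0$ prevents $K$ from being a multiple of $E$. This contradiction shows that $X_n$ is minimal.
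\end{proof}

\end{document}
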